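# Self-Avoidance and Interface Proliferation in Nonlocal Contour Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contour dynamics of Petrich and Goldstein for chemical fronts is studied rigorously near the fingering threshold. At effective line tension $-\delta$, a gently curved front cannot touch itself before its length is of order $1/\delta$, far beyond the wavelength $\delta^{-1/2}$ of the instability. As $\delta\to0$, the motion converges along subsequences, on every time interval and through self-contact, to an elastic flow with repulsive contact forces. These forces cannot arrest a symmetric fingering front. For small tension and pressure, a large circle with a weak sinusoidal seed stays embedded until its isoperimetric ratio exceeds any prescribed value.

---

Of a front in a bistable chemical medium one may ask two kinds of questions: *linear* ones, about the onset of an instability, and *nonlinear* ones, about the pattern that follows. The linear theory of localized states is well developed [1]. The labyrinths observed by Lee, McCormick, Ouyang, and Swinney [2] pose a nonlinear question. Their boundaries lengthen many times over, yet neighboring fronts do not merge.

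Petrich and Goldstein [3] proposed a nonlocal law of motion for such a boundary in the fast-inhibitor limit, and with Muraki [4] derived it by matched asymptotics. Simulations and a formal expansion led them to three conclusions: the curve avoids itself, it moves approximately like an elastic rod under negative tension, and it proliferates. Some restriction on the first is to be expected, since simulations at strong inhibition show domains splitting [5].

Rigorous work has since justified sharp-interface laws of this type for as long as the interface stays smooth [6], classified circular equilibria [7], and identified stripes as ground states at symmetric composition [8]. Closest to the present work, Muratov, Novaga, and Simon [9] proved that a related screened energy, at small positive effective tension, $\Gamma$-converges to the relaxed elastica functional. That result is static. The limiting elastic flow does not explain self-avoidance either, because it can drive an embedded curve through itself [10]. To our knowledge, none of the three conclusions has been proved for a front that folds onto itself.

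This letter proves a version of each near threshold. Theorem 1 gives self-avoidance, Theorem 2 identifies the local dynamics, including the forces that act after the limiting curve touches itself, and Theorem 3 gives proliferation by an arbitrary factor.

We measure lengths in units of the inhibitor length and give the nonlocal term unit coefficient. Let $\mathbf r(s)$ be a simple closed counterclockwise curve bounding $\Omega$. It has tangent $\tau$, tangent angle $\theta$, outward normal $\nu$, curvature $\kappa=\theta_s$, length $L$, and area $A$. Put
$$G(R)=\mathrm K_0(R)/2\pi,\qquad a(R)=-G'(R)/R .$$
Both functions are positive and decreasing. With $R=|\mathbf r'-\mathbf r|$, the model of [3] is the gradient flow of
$$\mathcal F=\Pi A+\gamma L-\tfrac12\oint\!\!\oint \tau\cdot\tau'\,G(R)\,ds\,ds'. \tag{1}$$
Its outward velocity is
$$V=-\Pi-\gamma\kappa+\oint a(R)\,(\mathbf r'-\mathbf r)\cdot\nu'\,ds'=-\Pi-\gamma\kappa+\tfrac12-w, \tag{2}$$
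where $w=G*1_\Omega$, and $d\mathcal F/dt=-\oint V^2ds$.

Following an idea of Muratov and Simon [11], also used in [9], we compare $\Omega$ with its tangent half-plane $H(s)$. The divergence theorem gives
$$\oint\nu\cdot\nu'\,G\,ds'=\int_\Omega a(|\mathbf x-\mathbf r|)\,\nu\cdot(\mathbf r-\mathbf x)\,d^2x .$$
The same integral over $H(s)$ equals $1/2$. Hence
$$\mathcal F=\Pi A-\delta L+\mathcal B,\qquad \delta=\tfrac14-\gamma,\qquad \mathcal B=\tfrac12\oint q\,ds, \tag{3}$$
$$q(s)=\int_{\Omega\triangle H(s)}a(|\mathbf x-\mathbf r|)\,|\nu\cdot(\mathbf x-\mathbf r)|\,d^2x\ \ge0. \tag{4}$$
The effective line tension is $-\delta$, and $\mathcal B$ contains both bending and repulsion.

We allow the curve to be $n$-fold symmetric, meaning that shifting $s$ by $\ell=L/n$ rotates $\mathbf r$ by $2\pi/n$. The case $n=1$ imposes no restriction. Write $b=\mathcal B/n$. Norms are taken over one period. The *thickness* of the curve is the largest $\rho$ such that, at every point, the two tangent open discs of radius $\rho$ lie in $\Omega$ and in its complement.

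We first consider the repulsion between fronts.

**Theorem 1.** *There is a universal $\beta_0>0$ with the following property. Let $|\delta|\le1/8$ and $|\Pi|\le1$, and let the smooth initial curve have thickness at least $2$ and $|\kappa_s|\le1$. The solution of (2) continues, smooth and embedded, as long as $b\le\beta_0$ and $\ell\ge1$. During this time, every disc of radius $\frac13\log(1/b)$ centered on the curve meets it in a single arc.*

*In particular, let $n=1$, $\Pi\ge0$, and $\mathcal F(0)\le\beta_0/2$. If $\delta>0$, there is no singularity or self-contact while $L\le\beta_0/(2\delta)$. If $\delta\le0$, there is none at any time.*

The proof uses a static estimate. Let $\mathcal C$ be the class of curves with $\ell\ge1$, thickness at least $1$, and $\|\kappa\|_{C^{1/2}}\le C_0$, for a fixed $C_0$. Define the smoothed curvature by $\bar\kappa-\bar\kappa_{ss}=\kappa$.

**Lemma 1.** *In $\mathcal C$, the thickness tends to infinity uniformly as $b\to0$. For small $b$, the statement about discs in Theorem 1 holds, and*
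$$\|\bar\kappa\|_2^2+\|\bar\kappa_s\|_2^2\le Cb, \tag{5}$$
$$|\theta(s+z)-\theta(s)|\le C\big(b^{1/3}+b^{1/2}|z|^{1/2}\big)\qquad(|z|\le\ell). \tag{6}$$

*Proof.* Take curves in $\mathcal C$ with $b\to0$, each centered at an arbitrary one of its points. A subsequence of the domains converges locally, with boundaries converging in $C^2$. Since $\int_0^1q\,ds\le2b$, Fatou's lemma gives $q=0$ at some point of the limit. By (4), the limit is a half-plane. This proves the first assertion, and in particular $\max|\kappa|\to0$.

Fix $Z\ge1$. For $|z|\le Z$, put
$$\vartheta(z)=\theta(s+z)-\theta(s),\qquad Y=\int_0^z\sin\vartheta,\qquad Y_0=\int_0^z\vartheta .$$
For small $b$, the region between this arc and its tangent line lies in $\Omega\triangle H(s)$. As $a$ is decreasing,
$$q(s)\ge\tfrac12\int_{-Z}^Z a(|z|)\,Y^2\cos\vartheta\,dz .$$
With $\eta=\max\vartheta^2=o(1)$, we have $Y^2\ge(1-\eta)Y_0^2-\eta\,|z\int_0^z\vartheta^2|$. Integrate in $s$ and apply Parseval's identity, with $\sum|\kappa_k|^2=\|\kappa\|_2^2$. The result is
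$$b\ge\frac{1-o(1)}4\sum_kW_Z(k)|\kappa_k|^2-o(1)\sum_k\frac{|\kappa_k|^2}{1+k^2}, \tag{7}$$
$$W_Z(k)=\int_{-Z}^Za(|z|)\,\frac{|e^{ikz}-1-ikz|^2}{k^4}\,dz .$$
The function $W_Z$ is positive and continuous, and is at least $c/k^2$ for large $k$. Thus $W_Z\ge c/(1+k^2)$, which proves (5). For later use, $W_\infty(0)=3/8$.

Smooth $\theta$ in the same way, so that $\theta-\bar\theta=-\bar\kappa_s$. Since $|\bar\kappa_{ss}|\le2$, (5) implies $|\bar\kappa_s|\le Cb^{1/3}$. The Cauchy–Schwarz inequality for $\bar\theta$ then gives (6).

Finally, let $g=\frac13\log(1/b)$. By (6), the arc through the center of a disc of radius $g$ stays within $o(1)$ of its tangent lines across that disc. Suppose another arc contains a point $\mathbf x$ of the disc. Because the thickness is large, $\mathbf x$ is at distance at least $3$ from those lines. One of the two tangent unit discs at $\mathbf x$ therefore lies in $\Omega\triangle H(s)$. This gives $q\ge\pi a(g+3)\ge cb^{2/3}$ along a unit arc, which contradicts $\int_0^1q\,ds\le2b$. ∎

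*Proof of Theorem 1.* Equation (2) is curvature flow with a lower-order forcing. Local existence, uniqueness, and smoothing for embedded $C^{2,1/2}$ curves follow from the usual contraction argument and linear parabolic theory [12].

Suppose the thickness is at least $1$ up to some time. Then $|\kappa|\le1$ and $0\le w\le1$, so $V$ is bounded. The field $w$ is Lipschitz in space because $\nabla G\in L^1$, and in time because $w_t=\oint GV\,ds$. In space-time boxes of universal size, the curve is a graph satisfying
$$h_t=\frac{\gamma h_{xx}}{1+h_x^2}+(\tfrac12-\Pi-w)\sqrt{1+h_x^2},$$
with $h_x$, $h_{xx}$, and $h_t$ bounded. The coefficients are therefore uniformly Hölder continuous. Schauder estimates [12] give a universal bound $C_0$ on $\|\kappa\|_{C^{1/2}}$, up to $t=0$.

The curve thus belongs to $\mathcal C$. If $\beta_0$ is small, Lemma 1 improves its thickness to $2$, and the solution continues with thickness above $1$. The last assertions follow from $\mathcal B\le\mathcal F(0)+\delta L$. ∎

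Next we determine the local dynamics. Set
$$\gamma=\tfrac14-\tfrac3{16}\sigma\varepsilon^2,\qquad \Pi=\tfrac3{16}p\,\varepsilon^3, \tag{8}$$
and multiply lengths by $\varepsilon$ and times by $\frac3{16}\varepsilon^4$. We use these *outer units* from now on, unless stated otherwise. The energy becomes
$$\mathcal E_\varepsilon=pA-\sigma L+nB,\qquad B=16b/(3\varepsilon),$$
and still decreases at the rate $\oint V^2ds$. For a fixed smooth embedded curve, Taylor expansion in (4) gives $nB\to\frac12\oint\kappa^2ds$.

The gap guaranteed by Theorem 1 now shrinks to zero, so the limiting curve may touch itself. Consider a $C^1$ limit of simple curves. It has no transversal crossings. In a small rectangular *window* about any of its points, it therefore consists of finitely many graphs $h_1\le\dots\le h_J$. We number them in the order of the approximating graphs.

A signed measure $\mu$ on the parameter line, representing a force along $\nu$, is called a *contact force* if the following holds in every window. Counted positive upward and projected onto the horizontal axis, the force on the $i$th graph is
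$$\omega_{i-1}-\omega_i,\qquad \omega_i\ge0,\qquad \operatorname{supp}\omega_i\subset\{h_i=h_{i+1}\},\qquad\omega_0=\omega_J=0. \tag{9}$$
Thus touching strands push each other apart with equal and opposite forces.

For a closed curve, the numbering depends only on the limit. Indeed, two coincident branches can be followed until they separate, which fixes their order. They cannot coincide forever. With opposite orientations this would violate local injectivity, and with equal orientations it would give a multiple cover, whereas the rotation index is $1$.

**Theorem 2.** *Fix $\sigma\in\mathbb R$, $p\ge0$, and any smooth simple closed initial curve. For every $T$, the solution is smooth and embedded on $[0,T]$ once $\varepsilon$ is small. Every sequence $\varepsilon\to0$ has a subsequence whose constant-speed parametrizations converge in $C([0,T];C^1)$ for every $T$. The limit is bounded in $H^2$ on $[0,T]$. Its normal velocity is square integrable and satisfies, for almost every $t$,*
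$$V=-p+\sigma\kappa+\kappa_{ss}+\tfrac12\kappa^3+\mu, \tag{10}$$
*where $\mu$ is a contact force. With $\mathcal E=pA-\sigma L+\frac12\oint\kappa^2ds$, one has $\mathcal E(t)+\int_0^t\oint V^2\,ds\,dt\le\mathcal E(0)$.*

Away from contact, (10) has the form proposed in [3,4]. The main step is a compactness statement at a single time. In outer units, $\bar\kappa-\varepsilon^2\bar\kappa_{ss}=\kappa$.

**Lemma 2.** *Consider a sequence with $\varepsilon\to0$, $\sigma$ fixed, and $p$ convergent. Suppose the curves belong to $\mathcal C$ in the original units and satisfy $M^{-1}\le\ell\le M$ and $B\le M$. Suppose also that either $n=1$, or $n\to\infty$ and $|\mathbf r(\ell)-\mathbf r(0)|\to\lambda>0$.*

*After translation, a subsequence converges locally in $C^1$. The limit is closed in the first case, and periodic under a translation of length $\lambda$ in the second. It satisfies $\frac12\|\kappa\|_2^2\le\liminf B$. Along the subsequence, with $V$ given by (2),*
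$$\|\kappa\|_3^3\le C(1+\|V\|_2),\qquad\|\kappa-\bar\kappa\|_3^3\le o(1)\,(1+\|V\|_2). \tag{11}$$
*If $\|V\|_2$ is bounded, then every weak limit of $V$ satisfies (10), and the limiting $\kappa_s$ has locally bounded variation.*

*Proof.* By (5) and (6), $\|\bar\kappa\|_2^2\le CB$, and the tangent angles are equicontinuous up to an error $O(\varepsilon^{1/3})$. This gives $C^1$ compactness. When $n\to\infty$, the points $\mathbf r(j\ell)$ form a regular polygon of side nearly $\lambda$, so only boundedly many periods meet a bounded set. Each Fourier coefficient of $\kappa$ converges. Applying Fatou's lemma to (7), and then letting $Z\to\infty$, gives the bound on $\liminf B$.

To expand the integral in (2), return briefly to the original units and take $Z=10\log(1/\varepsilon)$. The thickness bounds the length of curve in each unit disc, so points with $R\ge Z/2$ contribute $O(\varepsilon^4)$. By (6), $\theta$ varies by $O(\varepsilon^{1/3})$ along any arc of length $\varepsilon^{-1/3}$.

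*The arc through $\mathbf r(s)$* contributes
$$S=\int_{-Z}^Za(R)\int_0^z\sin[\theta(s+z)-\theta(s+z')]\,dz'\,dz,$$
where
$$R^2=\int_0^z\!\!\int_0^z\cos[\theta(s+z')-\theta(s+z'')]\,dz'dz'' .$$
Let $\Theta$ be the oscillation of $\theta$ between $s$ and $s+z$. Expand the sine, the cosine, and $a$, using $|a^{(i)}(R)|\le C(1+1/R)^ia(R)$. The $z$-integrand is the sum of a linear term, a cubic term, and a remainder. The last two are bounded by $C|z|(1+|z|)^2a(|z|)$ times $\Theta^3$ and $\Theta^5$, respectively.

Extending the linear term to all $z$ costs $O(\varepsilon^4)$. Put $y=\sqrt{1+k^2}$. Since $\int G(|z|)\cos kz\,dz=1/(2y)$, the linear term acts on $\kappa$ with multiplier
$$\int_{\mathbb R}a(|z|)\int_0^zz'\cos kz'\,dz'\,dz=\frac1{2y}-\frac{y-1}{2k^2}=\frac1{2y(y+1)}.$$

Hölder's inequality gives $\|\Theta\|_3\le|z|\,\|\kappa\|_3$. The cubic term is therefore a uniformly bounded trilinear map from $L^3$ to $L^1$, with an exponentially localized kernel. The remainder obeys the same $L^1$ bound with an extra factor $O(\varepsilon^{2/3})$. The total weight of the cubic kernel can be read off from constant curvature, for which
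$$S=\frac\kappa2\int R\,|G'(R)|\,dz=\frac\kappa4+\frac{3\kappa^3}{32}+\cdots .$$

*Other arcs* within distance $3Z$ make an angle $O(Z\varepsilon^{1/3})$ with the first, since otherwise they would cross it. On this scale, each lies within $o(1)$ of a line parallel to $\tau(s)$. A line at distance $g$ contributes $\pm\int a(R)\,g\,dz=\pm\frac12e^{-g}$. The perturbation changes this by a factor $1+o(1)$, apart from the truncation error.

By Lemma 1, the spacing of these arcs tends to infinity, so the nearest one on each side dominates. Let $g_\pm$ be the distances from $\mathbf r(s)$ to the next crossing of the curve along $\pm\nu$. At both of these nearest arcs, $\nu'\approx-\nu$. The other arcs thus contribute
$$\tfrac12(1+o(1))e^{-g_-}-\tfrac12(1+o(1))e^{-g_+}+O(\varepsilon^4).$$

In outer units, we have obtained
$$V=-p+\sigma\kappa-f+\mathcal N+P+O(\varepsilon). \tag{12}$$
The terms have the following properties.

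- The interaction is $P=(1+o(1))P_--(1+o(1))P_+$, where $P_\pm=\frac83\varepsilon^{-3}e^{-g_\pm}\ge0$.
- The nonlinear term satisfies $\|\mathcal N\|_1\le C\|\kappa\|_3^3$. If the curvatures converge in $L^3$, then $\mathcal N\to\frac12\kappa^3$ in $L^1$, because the kernel concentrates on the scale $\varepsilon$.
- The linear term $f$ has multiplier $\frac{16}{3\varepsilon^2}\big(\frac14-\frac1{2y(y+1)}\big)$, now with $y=\sqrt{1+\varepsilon^2k^2}$. Equivalently,

$$-\bar\kappa_{ss}=\mathcal Mf,\qquad \mathcal M=\frac34+\frac3{4y(y+2)}. \tag{13}$$

Here $3/4\le\mathcal M\le1$. As a function of $\varepsilon k$, the second term of $\mathcal M$ lies in $H^1(\mathbb R)$, so it is the Fourier transform of an integrable function. Hence $\mathcal M$ is uniformly bounded on $L^1$.

We now bound the interaction. Cover one period of the limit by finitely many windows in which the slopes are small. Consider two adjacent approximating graphs at the same abscissa, with vertical separation $d$ in the original units. If $d\le2Z$, their normal gaps both equal $d\cos\theta+o(1)$, where $\theta$ is measured from the window's axis, and their arclength elements agree to a factor $1+o(1)$. If $d>2Z$, their mutual forces are $O(\varepsilon)$. So the forces they exert on each other, projected onto the axis, agree up to a factor $1+o(1)$ and an error $O(\varepsilon)$.

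Put $X=1+\|V\|_2+\|\kappa\|_3^3$. For a fixed smooth cutoff $\zeta(s)$, (13) gives $|\int\zeta f|\le C\|\bar\kappa\|_2\le C$. Then (12) gives $|\int\zeta P|\le CX$.

The uppermost graph has no neighbor above it in the window. The force on it from below therefore has mass at most $CX$ in a slightly smaller window. This bounds the force from above on the next graph, and hence the force on that graph from below. Descending through the stack, we obtain $\|P_\pm\|_1\le CX$. Consequently,
$$m:=\|f\|_1\le C\big(1+\|V\|_2+\|\kappa\|_3^3\big). \tag{14}$$

By (13), $\|\bar\kappa_{ss}\|_1\le Cm$, so $\|\bar\kappa_s\|_\infty\le Cm$. Interpolation with $\|\bar\kappa\|_2\le C$ gives
$$\|\bar\kappa\|_3^3\le C\|\bar\kappa\|_\infty\le C(1+m^{1/3}).$$
Lemma 1 gives $\varepsilon\|\kappa\|_\infty\to0$, so
$$\|\kappa-\bar\kappa\|_3^3\le4\|\kappa\|_\infty^2\,\varepsilon^2\|\bar\kappa_{ss}\|_1\le o(1)\,m .$$
These terms can be absorbed in (14). Thus $m\le C(1+\|V\|_2)$, and (11) follows.

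If $\|V\|_2$ is bounded, then $\bar\kappa$ is bounded in $W^{2,1}$. The curvatures therefore converge in $L^3$, and the limiting $\kappa_s$ has bounded variation. Also, $f\to-\kappa_{ss}$ in distributions. Along a further subsequence, the forces between adjacent graphs converge to measures $\omega_i\ge0$. They vanish wherever the limiting graphs are separated. Passing to the limit in (12) gives (9) and (10). ∎

Every sequence has such a subsequence. For $n=1$ and fixed $\sigma,p$, the bounds (11) therefore hold uniformly, for small $\varepsilon$, over all curves with a given $M$.

*Proof of Theorem 2.* Fix a large $L_1$, and consider times $t\le T$ up to which $L\le L_1$. Since $p\ge0$,
$$B+\int_0^t\|V\|_2^2\,dt\le\mathcal E_\varepsilon(0)+|\sigma|L. \tag{15}$$
Theorem 1 thus applies for small $\varepsilon$. The length is bounded below because $2\pi=\oint\bar\kappa\,ds\le C(LB)^{1/2}$. By (5) and (11), for any fixed $\eta>0$ and small $\varepsilon$,
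$$\frac{dL}{dt}=\oint\kappa V\,ds\le\eta\,(1+\|V\|_2^2)+C_\eta B,$$
with $C_\eta$ independent of $L_1$. Choose $\eta|\sigma|\le1/2$, integrate, and use (15). Gronwall's inequality gives $L\le Ce^{Ct}$, with $C$ independent of $L_1$. Taking $L_1>Ce^{CT}$ proves existence on $[0,T]$.

Use a constant-speed parametrization whose base point moves normally. The tangential velocity $U$ obeys $U_s=L_t/L-\kappa V$. Hence
$$|U|\le2\oint|\kappa V|\,ds\le C(1+\|V\|_2)^{4/3},$$
and $\mathbf r_t$ is bounded in $L^{3/2}(0,T;L^2)$. Together with (6), this gives compactness in $C([0,T];C^1)$, and a diagonal subsequence serves for all $T$. The velocities $V_j$ converge weakly in $L^2$ to the normal velocity $V$ of the limit. The $H^2$ bound and the energy inequality follow from Lemma 2 and lower semicontinuity.

Let $\mathcal A(t)\subset L^2$ be the set of velocities satisfying (10) on the limiting curve at time $t$. It is convex. It is also closed, since the descent through the stack bounds the measures $\omega_i$.

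By Mazur's lemma, convex combinations $\sum_{j\ge i}c_{ij}V_j(t)$ converge to $V(t)$ in $L^2$ for almost every $t$. By Fatou's lemma, $\sum_jc_{ij}\|V_j(t)\|_2^2\le C_t$ for infinitely many $i$. The terms with $\|V_j(t)\|_2>M$ then have total weight at most $C_t/M^2$ and contribute at most $C_t/M$ in norm. By Lemma 2, all weak limit points of the remaining terms lie in $\mathcal A(t)$. Letting $i\to\infty$ and then $M\to\infty$ gives
$$\langle V(t),\zeta\rangle\le\sup_{W\in\mathcal A(t)}\langle W,\zeta\rangle\qquad\text{for every }\zeta\in L^2 .$$
By the Hahn–Banach theorem, $V(t)\in\mathcal A(t)$. ∎

We turn finally to proliferation. For $\delta>0$ we may take $\sigma=1$, so that (8) defines $\varepsilon$. Fix an unstable wavelength $\lambda>2\pi$, and let $k=2\pi/\lambda<1$. One period of the graph $\alpha\cos kx$ has energy
$$e=\int(\tfrac12\kappa^2-1)\,ds=-\lambda-\tfrac14\lambda\alpha^2k^2(1-k^2)+O(\alpha^4).$$
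Fix any amplitude $\alpha>0$ small enough that $e<-\lambda$ and the period has length less than $2\lambda$. The initial curve is the seeded circle with polar equation
$$\rho=R_0+\alpha\cos n\varphi,\qquad 2\pi R_0=n\lambda. \tag{16}$$

**Theorem 3.** *For every $K\ge2$ there is $T=T(K,\lambda,\alpha)$ with the following property. If $n\ge T$, $\varepsilon\le1/T$, and $|p|\le1/T$, the solution starting from (16) remains smooth and embedded up to a time $t\le T$ at which*
$$L=2\pi KR_0,\qquad \frac{L^2}{4\pi A}>\frac{K^2}2 .$$

By continuous dependence, sufficiently close initial curves without symmetry also reach an isoperimetric ratio above $K^2/2$.

The danger is that the growing folds jam against one another and stop. The next lemma excludes this. It uses the classical internal force of a rod [13], in a way reminiscent of the line of thrust of an arch.

**Lemma 3.** *Let a periodic limit from Lemma 2 have horizontal period $\lambda$ and be symmetric about a vertical line. Suppose it satisfies (10) with $\sigma=1$ and $V=p=0$. Then it is a graph without self-contact, and*
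$$\int_0^\ell(\tfrac12\kappa^2-1)\,ds\ge-\lambda. \tag{17}$$

*Proof.* Place the mirror at $x=0$, and let $y^*(x)$ be the greatest height of the curve above $x$. Call $x$ *regular* if the tangent at this top point is not vertical, and *singular* otherwise. By Sard's theorem, almost every $x$ is regular.

Near a regular point, $y^*$ coincides with the uppermost graph of a window. Orient this graph to the right, with inclination $\theta\in(-\pi/2,\pi/2)$ and upward normal $\mathbf n$. Define
$$\mathbf F=(1+\tfrac12\theta_s^2)\,\tau+\theta_{ss}\,\mathbf n .$$
Then (10) reads
$$\mathbf F_s=(\theta_{sss}+\tfrac12\theta_s^3+\theta_s)\,\mathbf n=\mu_\uparrow\,\mathbf n .$$
The upward contact force $\mu_\uparrow$ is nonnegative by (9). The vertical component
$$\Phi=(1+\tfrac12\theta_s^2)\sin\theta+\theta_{ss}\cos\theta$$
is therefore nondecreasing near every regular point. It is also odd and periodic in $x$. Since $\theta_{ss}$ is bounded, $\Phi>0$ when $\theta$ is near $\pi/2$, and $\Phi<0$ when $\theta$ is near $-\pi/2$.

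Now let $x_0$ be singular, with $y_0=y^*(x_0)$. Each branch through the top point is locally a graph $x=\psi(y)$ with small slope. Just above $y_0$, it lies strictly to one side of $x_0$.

Suppose some branch lies to the right. For regular $x$ slightly larger than $x_0$, the height $y^*(x)$ is slightly larger than $y_0$ and is attained on such a branch. It is that branch's last crossing of the vertical line at $x$ within the window, so $\psi'>0$ there. Hence $\theta$ is near $\pi/2$ and $\Phi>0$. A branch lying to the left is treated in the same way. Thus, at every singular point,
$$\Phi>0\ \text{ a.e. just to the right,}\qquad\text{or}\qquad\Phi<0\ \text{ a.e. just to the left.} \tag{18}$$

Suppose $\Phi>0$ almost everywhere on some interval, and extend that interval as far to the right as possible. It cannot end at a regular point, by monotonicity. It cannot end at a singular point, by (18). So $\Phi>0$ almost everywhere on a half-line, which is impossible for an odd periodic function. By oddness, $\Phi$ cannot be negative on an interval either.

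Local monotonicity now gives $\Phi=0$ almost everywhere, and (18) excludes singular points. The uppermost graphs therefore join into a single graph over the whole axis, on which $\mu_\uparrow=0$. This graph has infinite length in both directions, so it exhausts the parameter line.

It follows that $\mathbf F=(F,0)$ is constant, and
$$1+\tfrac12\theta_s^2=F\cos\theta,\qquad\theta_{ss}=-F\sin\theta .$$
In particular, $F\ge1$ and $\cos\theta\ge1/F$. Multiply the second equation by $\tan(\theta/2)$ and integrate over a period:
$$F(\ell-\lambda)=\int_0^\ell\frac{\theta_s^2}{1+\cos\theta}\,ds\le\frac F{F+1}\int_0^\ell\theta_s^2\,ds .$$
Hence $\int_0^\ell\theta_s^2\,ds\ge2(\ell-\lambda)$, which is (17). ∎

*Proof of Theorem 3.* The rotation and mirror symmetries of (16) persist by uniqueness. Below, $o(1)$ refers to $T\to\infty$, uniformly over the allowed $n,\varepsilon,p$. Initially $B-\ell=e+o(1)$.

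Consider times $t\le T$ up to which the solution is smooth and embedded and $\ell\le K\lambda$. Put $I=\int_0^t\|V\|_2^2\,dt$. Then
$$B-\ell+I=e+o(1)-p\,\frac{A(t)-A(0)}n,\qquad\frac{|A(t)-A(0)|}n\le(K\lambda TI)^{1/2}.$$
Since $|p|\le1/T$, it follows that
$$B+I\le C,\qquad B-\ell\le e+o(1),\qquad \ell>\lambda,\qquad A=\pi R_0^2\,(1+o(1)). \tag{19}$$
By Theorem 1, the solution cannot break down during this time. If $\ell$ reaches $K\lambda$, the area estimate gives the stated isoperimetric ratio.

Otherwise, there is a sequence $T\to\infty$ of solutions with $\ell<K\lambda$ throughout $[0,T]$. Choose in each a time at which $\|V\|_2^2\le C/T$. The curve encloses the center of symmetry, and its distance from the center varies by at most $K\lambda$. By (19), that distance is $R_0(1+o(1))$, so $|\mathbf r(\ell)-\mathbf r(0)|\to\lambda$.

Place the origin where the curve meets a mirror axis, and apply Lemma 2. The limit is a mirror-symmetric periodic solution of (10) with $V=p=0$. Its energy per period is at most $e<-\lambda$. This contradicts Lemma 3. ∎

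In summary, near the fingering threshold the nonlocal contour dynamics keeps fronts apart, reduces to an elastic flow with contact forces, and lengthens a weakly seeded circle by any prescribed factor at almost constant area. The constants come from compactness arguments and are not explicit. We have not proved that the pattern eventually fills the plane, nor that the subsequential limit in Theorem 2 is unique. It also remains to determine whether self-avoidance persists once the length exceeds order $1/\delta$, where the energy no longer forbids a collision.

---

[1] T. Ohta, M. Mimura, and R. Kobayashi, Physica D **34**, 115 (1989).

[2] K. J. Lee, W. D. McCormick, Q. Ouyang, and H. L. Swinney, Science **261**, 192 (1993).

[3] D. M. Petrich and R. E. Goldstein, Phys. Rev. Lett. **72**, 1120 (1994).

[4] R. E. Goldstein, D. J. Muraki, and D. M. Petrich, Phys. Rev. E **53**, 3933 (1996).

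[5] C. B. Muratov, Phys. Rev. E **54**, 3369 (1996).

[6] X. Chen, Trans. Amer. Math. Soc. **334**, 877 (1992); M. Henry, D. Hilhorst, and C. B. Muratov, Interfaces Free Bound. **20**, 297 (2018).

[7] C.-N. Chen, Y.-S. Choi, and X. Ren, *Bubbles and droplets in a singular limit of the FitzHugh–Nagumo system*, Interfaces Free Bound. **20** (2018).

[8] D. Reggiani, arXiv:2610.08485; see also *A calibration approach to lamellar minimizers of the Ohta–Kawasaki and Yukawa energies*, arXiv:2612.39434.

[9] C. B. Muratov, M. Novaga, and T. M. Simon, arXiv:2508.18894.

[10] S. Blatt, J. Evol. Equ. **10**, 21 (2010); T. Miura, M. Müller, and F. Rupp, arXiv:2106.09549.

[11] C. B. Muratov and T. M. Simon, Commun. Math. Phys. **372**, 1059 (2019).

[12] O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type* (AMS, Providence, 1968), Chap. IV.

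[13] S. S. Antman, *Nonlinear Problems of Elasticity*, 2nd ed. (Springer, New York, 2005).
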